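\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}[1]{\nabla^{\parallel}_{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Bochner Formula on Path Space\\ and Ricci Flow from a Single Base Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
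\maketitle

\begin{abstract}
\noindent
We extend Kennedy's Bochner formula on parabolic path space to space-times with no curvature bound and no completeness, and determine exactly when parallel gradients of martingales are again martingales. We then show that one inequality at one base point forces the Ricci flow equation on the whole past of that point. The inequality can be the gradient estimate of Haslhofer--Naber with an arbitrary constant and an arbitrary finite exponent. It can also be the monotonicity of the Dirichlet energy along martingales, or the Poincar\'e or log-Sobolev Hessian estimate, which were known as consequences of the flow. We also obtain a sharp stability estimate for $\partial_tg+2\Rc$ in $L^2$. Examples show that the range of exponents, and the constants that remain fixed, are optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper strengthens Kennedy's Bochner formula on parabolic path space \cite{Ken19} and the characterizations of the Ricci flow that come with it.

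We work on a \emph{space-time} $(\M,\ft,\partial_t,g)$ as in Kleiner--Lott \cite{KL17}, but impose no equation. Thus $\M$ is a smooth $(n+1)$-manifold, $\ft:\M\to[0,T]$ is smooth with $\partial\M=\ft^{-1}(\{0,T\})$, the vector field $\partial_t$ satisfies $\partial_t\ft=1$, and $g$ is a smooth inner product on $\ker d\ft$. The basic example is $M\times[0,T]$ with a smooth family of metrics. We write
\begin{align}
M_t=\ft^{-1}(t),\qquad \dot g=\mathcal{L}_{\partial_t}g,\qquad S=\Rc+\tfrac12\dot g,
\end{align}
so that the Ricci flow equation is $S=0$.

One base point $x\in M_T$ is fixed throughout. \emph{Our only standing assumption is that Brownian motion from $x$ does not explode on $[0,T]$}, so that its Wiener measure is a probability measure on paths.

\subsection{Background on Ricci-Flat Metrics}

Naber \cite{Nab13} discovered that two-sided Ricci bounds can be read off from analysis on path space. In particular, a complete manifold is Ricci-flat exactly when
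\begin{align}\label{naber}
|\nabla_y\E_y[F]|\le \E_y\big[|\np0F|\big]
\end{align}
for every point $y$ and every cylinder function $F$. Here $\E_y$ is the expectation for Brownian motion from $y$, and $\np\sigma$ differentiates along variations that vanish before time $\sigma$ and are parallel from then on. Haslhofer--Naber \cite{HN18b} derived \eqref{naber}, together with Hessian estimates, from a Bochner formula for martingales. Wang--Wu \cite{WW18} treated unbounded Ricci curvature, and Cheng--Thalmaier \cite{CT18} treated pinched Ricci curvature on static and evolving manifolds.

\subsection{Background on the Ricci Flow}

For complete families with $|\mathrm{Rm}|+|\dot g|+|\nabla\dot g|$ bounded, Haslhofer--Naber \cite{HN18a} characterized the Ricci flow by the parabolic version of \eqref{naber}. Kennedy \cite{Ken19} proved the corresponding Bochner formula under the same hypotheses, and Kopfer--Streets \cite{KS22} extended it to generalized Ricci flow with bounded geometry. Choi--Haslhofer \cite{CH21} established the gradient estimate on Bamler's noncollapsed limit flows \cite{Bam20}. Recently Koirala \cite{Koi26} deduced a Bobkov inequality on parabolic path space from the gradient estimate.

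The characterizations in these works assume an estimate at every base point, with the sharp constant. They recover the equation at a point from a short-time expansion of the Brownian motion started there. The Poincar\'e and log-Sobolev Hessian estimates appear in \cite{HN18b,Ken19,KS22} only as consequences of the curvature condition. We shall see that one base point is enough, that the constant in \eqref{naber} plays no role, and that both Hessian estimates are characterizations.

\subsection{Bochner Formula on an Arbitrary Space-Time}

A \emph{path} is a continuous curve $\gamma$ in $\M$ with $\ft(\gamma_\tau)=T-\tau$. The \emph{past} $\M^-$ of $x$ is the open set of all points $\gamma_\tau$, $\tau>0$, on paths with $\gamma_0=x$. If $\M=M\times[0,T]$ with $M$ connected, then $\M^-=M\times[0,T)$.

Let $X_\tau$ be Brownian motion from $x$, with filtration $\Sigma_\tau$, anti-development $W_\tau$ and stochastic parallel transport $P_\tau$. Viewing $S$ as an endomorphism, put $S_\tau=P_\tau SP_\tau^{-1}$. Let $\Cyl$ be the algebra of smooth cylinder functions, let $F_\tau=\E[F|\Sigma_\tau]$, and let $Hf$ be the minimal heat flow of $f$. These notions are recalled in Section \ref{prelim}. The central condition of the paper is the following.
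\begin{description}
\item[(R)] The equation $\dot g=-2\Rc$ holds on $\M^-$. Moreover, for each $t_0<T$ and $f\in C_c^\infty(M_{t_0})$, the function $|\nabla Hf|$ is bounded on $\M^-\cap\{\ft\ge t_0\}$.
\end{description}
The second half of (R) is automatic for complete Ricci flows, whatever their curvature (Theorem \ref{complete}).

\begin{theorem}[Bochner formula]\label{bochner}
\leavevmode
\begin{enumerate}
\item[(a)] For $F\in\Cyl$ and fixed $\sigma\in[0,T]$, we have on the interval $\sigma\le\tau\le T$
\begin{align}\label{boch}
d|\np\sigma F_\tau|^2&=\ip{\np\tau|\np\sigma F_\tau|^2,dW_\tau}+2|\np\tau\np\sigma F_\tau|^2\,d\tau\nonumber\\
&\quad+2\ip{S_\tau\np\tau F_\tau,\np\sigma F_\tau}\,d\tau.
\end{align}
\item[(b)] The weak Bochner inequality $d|\np0F_\tau|^2\ge\ip{\np\tau|\np0F_\tau|^2,dW_\tau}$ holds for all $F\in\Cyl$ if and only if $\dot g=-2\Rc$ on $\M^-$.
\item[(c)] Condition {\rm(R)} holds if and only if
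\begin{align}\label{comm}
\np\sigma F_\tau=\E[\np\sigma F\,|\,\Sigma_\tau]\qquad\text{for all }F\in\Cyl,\ 0\le\sigma\le\tau\le T.
\end{align}
In this case the stochastic integral in \eqref{boch} is a square integrable martingale.
\end{enumerate}
\end{theorem}

The computation behind (a) is Kennedy's, and we only observe that it is local. Since $\np\sigma F_\tau=0$ for $\tau<\sigma$, the formula on all of $[0,T]$ has the extra term $|\np\sigma F_\sigma|^2\,d\delta_\sigma(\tau)$.\footnote{This term is printed with a factor $2$ in \cite{Ken19}. For the constants in the Poincar\'e and log-Sobolev estimates we follow \cite{KS22}; they correspond to $d[W^a,W^b]_\tau=2\delta_{ab}\,d\tau$.}

\subsection{Applications}

Write $\Ent(G)=\E[G\log G]-\E[G]\log\E[G]$, and define the Dirichlet and Hessian energies, with values in $[0,\infty]$, by
\begin{align}
\En(F)=\int_0^T\E|\np\sigma F|^2\,d\sigma,\qquad
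\Q(F)=\int_0^T\!\!\int_0^\tau\E|\np\tau\np\sigma F_\tau|^2\,d\sigma\,d\tau.
\end{align}
The following is our main result. All expectations in it refer to the single base point $x$.

\begin{theorem}[Characterizations at one base point]\label{main}
Each of the following statements is equivalent to {\rm(R)}.
\begin{description}
\item[(A1)] There are $C<\infty$ and $p\in[1,\infty)$ such that for all $F\in\Cyl$,
\begin{align}
|\nabla_x\E[F]|\le C\,\|\np0F\|_{L^p}.
\end{align}
\item[(A2)] There is $C<\infty$ such that for all $F\in\Cyl$ and $\tau\in[0,T]$,
\begin{align}
\Var(F_\tau)\le C\int_0^\tau\E|\np\sigma F|^2\,d\sigma.
\end{align}
\item[(A3)] For all $F\in\Cyl$ and $\tau\in[0,T]$ we have $\En(F_\tau)\le\En(F)$.
\item[(A4)] Every $F\in\Cyl$ satisfies the Poincar\'e Hessian estimate
\begin{align}
\Var(F)+4\Q(F)\le2\En(F).
\end{align}
\item[(A5)] Every $F\in\Cyl$ with $\inf F>0$ satisfies the log-Sobolev Hessian estimate
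\begin{align}
\Ent(F^2)+2\int_0^T\!\!\int_0^\tau\E\big[(F^2)_\tau|\np\tau\np\sigma\log(F^2)_\tau|^2\big]\,d\sigma\,d\tau\le4\En(F).
\end{align}
\end{description}
If they hold, then one can take $C=p=1$ in {\rm(A1)} and $C=2$ in {\rm(A2)}, and {\rm(A4)} and {\rm(A5)} are equalities.
\end{theorem}

Each estimate in \cite[Theorems 1.2, 1.3 and 1.5]{Ken19} implies (A1), (A2) or the inequality in Theorem \ref{bochner}(b). Hence each of them needs to be tested at only one point of the final time slice. Next we verify (R) in the two main cases.

\begin{theorem}[Complete and singular flows]\label{complete}
Non-explosion and {\rm(R)} hold if
\begin{enumerate}
\item[(i)] $\M=M\times[0,T]$ is a Ricci flow with connected complete time slices, or
\item[(ii)] $\M$ is the regular part, over a compact time interval, of a noncollapsed Ricci limit flow in the sense of \cite{CH21}.
\end{enumerate}
In case {\rm(i)} the form $\En$ is closable. For every $F$ in the domain $W^{1,2}$ of its closure, \eqref{boch} and \eqref{comm} hold for almost every $\sigma$. Moreover, the Ornstein--Uhlenbeck operator of $\En$ commutes with every $\E[\,\cdot\,|\Sigma_\tau]$.
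\end{theorem}

Thus, for a complete family on a connected manifold, each of (A1)--(A5) at one point is equivalent to $\partial_tg_t=-2\Rc_{g_t}$ on all of $M\times[0,T]$. For static metrics this gives characterizations of Ricci-flatness, which to our knowledge are also new.

The failure of the gradient estimate at $x$ measures the failure of the equation. Let $\nu_t$ be the law of $X_{T-t}$, that is, the conjugate heat kernel measure, and put
\begin{align}
\kappa_*^2=\sup_{|v|=1}\ \frac12\,\E\int_0^T|S_\tau v|^2\,d\tau.
\end{align}

\begin{theorem}[Sharp stability]\label{stab}
Suppose that for some $C,\kappa\in[0,\infty)$ and $p\in[1,\infty)$,
\begin{align}\label{defect}
|\nabla_x\E[F]|\le C\,\|\np0F\|_{L^p}+\kappa\sqrt{\Var(F)}\qquad\text{for all }F\in\Cyl.
\end{align}
Then $\kappa_*\le\kappa$, and \eqref{defect} holds with $(C,p,\kappa)=(1,1,\kappa_*)$. In particular,
\begin{align}\label{L2}
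\int_0^T\!\!\int_{M_t}|\dot g+2\Rc|^2\,d\nu_t\,dt\le8n\kappa^2.
\end{align}
If $\M$ is compact, then for all $C\ge1$ and $p\in[1,\infty)$ the least $\kappa$ in \eqref{defect} is exactly $\kappa_*$.
\end{theorem}

Finally, Theorem \ref{main} is optimal in several respects.

\begin{theorem}[Sharpness]\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] On the static flat cone of angle $4\pi$, with its vertex removed, $S=0$ and Brownian motion does not explode, but {\rm(R)} fails.
\item[(b)] The static round sphere $\mathbb{S}^n$, $n\ge2$, is not a Ricci flow, but $|\nabla_x\E[F]|\le\|\np0F\|_{L^\infty}$ for all $x$ and $F\in\Cyl$.
\item[(c)] For $K>0$, the flat tori $g_t=e^{2Kt}g_0$ are not a Ricci flow, but for all $x$ and $F\in\Cyl$ we have $\Var(F)\le2\En(F)$ and
\begin{align*}
\Var(F)+4(1-2KT)\Q(F)\le2\En(F),\qquad \En(F_\tau)\le(1+KT)^2\En(F).
\end{align*}
\end{enumerate}
\end{theorem}

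So the second half of (R) cannot be dropped, and $p=\infty$ cannot be allowed in (A1). In contrast with (A1) and (A2), no constant larger than $1$ can be allowed in (A3), and no coefficient smaller than $4$ in (A4).

Section \ref{prelim} collects the preliminaries. Section \ref{secboch} proves Theorem \ref{bochner}. Section \ref{secapp} proves Theorems \ref{main}--\ref{sharp}, with the converse implications at the end.

\section{Preliminaries}\label{prelim}

\subsection{Geometric Preliminaries}

The flow of $\partial_t$ makes $\M$ locally a product, so local formulas for evolving metrics apply. The symbols $\nabla$ and $\Delta$ refer to the time slices. Hamilton's space-time connection \cite{Ham93} extends the Levi-Civita connection by $\nabla_tY=[\partial_t,Y]+\frac12\dot g(Y,\cdot)^\sharp$, and it preserves $g$.

\begin{lemma}[Commutator]\label{commutator}
If $(\partial_t-\Delta)u=0$, then $(\Delta-\nabla_t)\nabla u=S\nabla u$.
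\end{lemma}

\begin{proof}
Subtract $\nabla_t\nabla u=\nabla\Delta u-\frac12\dot g(\nabla u)$ from $\Delta\nabla u=\nabla\Delta u+\Rc(\nabla u)$.
\end{proof}

On the bundle of orthonormal frames of $\ker d\ft$, let $D_t$ be the horizontal lift of $\partial_t$, and let $E_1,\dots,E_n$ be the canonical spatial horizontal fields. We fix a frame $U_0$ at $x$ and use it to identify $T_xM_T$ with $\R^n$.

\subsection{Probabilistic Preliminaries}

Following \cite{ACT08,HN18a}, let $W$ be Brownian motion in $\R^n$ with $d[W^a,W^b]_\tau=2\delta_{ab}\,d\tau$, and solve
\begin{align}
dU_\tau=-D_t(U_\tau)\,d\tau+E_a(U_\tau)\circ dW^a_\tau.
\end{align}
Then $X_\tau\in M_{T-\tau}$ is the projection of $U_\tau$, and $P_\tau=U_\tau^{-1}$. The processes $X$, $U$ and $W$ generate the same completed filtration $\Sigma_\tau$. Write $\nabla_a$ for the derivative in the direction $U_\tau e_a$. It\^o's formula for a smooth spatial tensor field $Y$ is
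\begin{align}\label{ito}
d\big(P_\tau Y(X_\tau)\big)=P_\tau\nabla_aY\,dW_\tau^a+P_\tau(\Delta-\nabla_t)Y\,d\tau.
\end{align}
We use two more standard facts.

\medskip\noindent\textbf{Support.} By the Stroock--Varadhan theorem \cite{SV72}, $U$ stays with positive probability in any uniform neighborhood of the horizontal lift of a piecewise smooth path from $x$. In particular, for $\tau>0$ the law of $X_\tau$ charges every nonempty open subset of $\M^-\cap M_{T-\tau}$.

\medskip\noindent\textbf{Heat flow.} For $f$ smooth and bounded on $M_{t_0}$, let $Hf(y)=\E_y[f(X_{\ft(y)-t_0})]$, where exploded paths contribute zero. By the strong Markov property and local parabolic regularity, $Hf$ solves the heat equation and is smooth on $\{\ft\ge t_0\}$, including the initial slice. If $f$ depends smoothly on parameters and is supported in a fixed compact set, then $Hf$ is jointly smooth, and $H$ commutes with derivatives in the parameters.

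\medskip
Taking $f=1$ on $M_0$, we have $H1(X_\tau)=1$ almost surely. Hence there is no explosion from any point in the closure of $\M^-$, which contains a neighborhood of $x$.

The algebra $\Cyl$ is the span of the constants and of the functions
\begin{align}\label{cyl}
F(\gamma)=f(\gamma_{\tau_1},\dots,\gamma_{\tau_k}),\qquad 0\le\tau_1<\dots<\tau_k\le T,\quad f\in C_c^\infty\Big(\prod_jM_{T-\tau_j}\Big).
\end{align}
As in \cite{HN18a,Ken19}, these are functions of paths with a free initial point, and $\nabla_x\E[F]$ is the gradient at $x$ of $y\mapsto\E_y[F]$. The parallel gradient is
\begin{align}\label{pargrad}
\np\sigma F=\sum_{\tau_j\ge\sigma}P_{\tau_j}\nabla^{(j)}f(X_{\tau_1},\dots,X_{\tau_k}).
\end{align}
It is bounded for $F\in\Cyl$. We use the same formula when $f$ is only smooth.

For $s>0$ let $\Cyl_s$ be the span of the functions \eqref{cyl} with $\tau_1>0$ and $\tau_k=s$. This space is dense in $L^p(\Sigma_s)$ for $p<\infty$. It also separates random variables in the following sense. Suppose that $\xi$ is $\Sigma_s$-measurable and integrable on $\{X_s\in K\}$ for each compact $K$. If $\E[\Psi\xi]=0$ for all $\Psi\in\Cyl_s$, then $\xi=0$. Both statements follow from the monotone class theorem.

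For $F$ as in \eqref{cyl}, put $\tau_0=0$ and $\tau_{k+1}=T$. The Markov property gives
\begin{align}\label{fl}
F_\tau=f_\ell(X_{\tau_1},\dots,X_{\tau_\ell},X_\tau)\qquad\text{for }\tau_\ell\le\tau\le\tau_{\ell+1},
\end{align}
where $f_k(y_1,\dots,y_k,y)=f(y_1,\dots,y_k)$ and, for $\ell<k$,
\begin{align}\label{rec}
f_\ell(y_1,\dots,y_\ell,\cdot)=H\big[M_{T-\tau_{\ell+1}}\ni y\mapsto f_{\ell+1}(y_1,\dots,y_\ell,y,y)\big].
\end{align}
The initial data in \eqref{rec} are smooth and compactly supported in $(y_1,\dots,y_\ell,y)$. Thus \eqref{pargrad} applies to $F_\tau$, and $\np0F_0=\nabla_x\E[F]$. For $\sigma\le\tau$ we have
\begin{align}\label{gradFt}
\np\sigma F_\tau=\sum_{1\le j\le\ell,\ \tau_j\ge\sigma}P_{\tau_j}\nabla^{(j)}f_\ell+P_\tau\nabla^{(\ell+1)}f_\ell.
\end{align}
For $\tau_\ell<\tau<\tau_{\ell+1}$, the Hessian $\np\tau\np\sigma F_\tau$ is the matrix whose $a$-th column is obtained by applying $\nabla_a^{(\ell+1)}$ to each gradient in \eqref{gradFt}. Derivatives of $|\np\sigma F_\tau|^2$ and $\log F_\tau$ are given by the chain rule.

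\section{Bochner Formula on an Arbitrary Space-Time}\label{secboch}

We begin with the local form of \cite[Theorems 3.2 and 3.3]{Ken19}.

\begin{proposition}[Evolution equations]\label{evol}
For $F\in\Cyl$ we have $dF_\tau=\ip{\np\tau F_\tau,dW_\tau}$. The process $\np\sigma F_\tau$ is continuous for $\tau\in[\sigma,T]$, and there
\begin{align}\label{ev}
d(\np\sigma F_\tau)=\np\tau\np\sigma F_\tau\,dW_\tau+S_\tau\np\tau F_\tau\,d\tau.
\end{align}
\end{proposition}

\begin{proof}
On $[\tau_\ell,\tau_{\ell+1}]$, freeze $U_{\tau_1},\dots,U_{\tau_\ell}$ and apply \eqref{ito} in the last variable. In that variable, $f_\ell$ and $\nabla^{(j)}f_\ell$ for $j\le\ell$ are solutions of the heat equation with values in fixed vector spaces. They therefore contribute no drift. By Lemma \ref{commutator}, the last term of \eqref{gradFt} has drift $S_\tau P_\tau\nabla^{(\ell+1)}f_\ell=S_\tau\np\tau F_\tau$. At $\tau=\tau_{\ell+1}$ the expressions \eqref{gradFt} for $\ell$ and $\ell+1$ agree, by \eqref{rec} and the chain rule.
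\end{proof}

Since $F_\tau$ is bounded, it follows that
\begin{align}\label{var}
\Var(F_\tau)=2\int_0^\tau\E|\np\sigma F_\sigma|^2\,d\sigma.
\end{align}

Next we introduce test functions that see the geometry far from $x$. Given $0<s<b\le T$, $f\in C_c^\infty(M_{T-b})$ and $\Psi\in\Cyl_s$, put
\begin{align}\label{test}
u=Hf,\qquad Z_\tau=P_\tau\nabla u(X_\tau),\qquad R=\Psi\cdot\big(u(X_b)-u(X_s)\big).
\end{align}
We call $R$ an \emph{increment}. It lies in $\Cyl$, because $\Psi$ has compact support in $X_s$. For $\tau\le s$ the function $R_\tau$ vanishes identically, and so $\nabla_x\E[R]=0$. Also $dR_\tau=\Psi1_{(s,b]}(\tau)\ip{Z_\tau,dW_\tau}$, and
\begin{align}\label{dZ}
dZ_\tau=P_\tau\nabla_a\nabla u\,dW_\tau^a+S_\tau Z_\tau\,d\tau\qquad(0\le\tau\le b).
\end{align}
For $\sigma\le s$ we have $\np\sigma R=(u(X_b)-u(X_s))\np\sigma\Psi+\Psi(Z_b-Z_s)$. Since $u(X_\tau)$ is a martingale, this gives
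\begin{align}\label{key}
\E[\np\sigma R\,|\,\Sigma_s]=\Psi\cdot\big(\E[Z_b|\Sigma_s]-Z_s\big)\qquad(\sigma\le s).
\end{align}

\begin{lemma}[Criterion for (R)]\label{crit}
If $\E[Z_b|\Sigma_s]=Z_s$ for all $s,b,f$ as in \eqref{test}, then {\rm(R)} holds. This is the case if $\E[\np0R]=0$ for every increment $R$.
\end{lemma}

\begin{proof}
The process $Z$ is a martingale on $(0,b]$, so its continuous drift $S_\tau Z_\tau$ vanishes. At $\tau=b$, the support property gives $S\nabla f=0$ on $\M^-\cap M_{T-b}$. As $b$ and $f$ are arbitrary, $S=0$ on $\M^-$. Moreover $|Z_s|\le\sup|\nabla f|$, so the support property gives
\begin{align}\label{lip}
|\nabla Hf|\le\sup|\nabla f|\qquad\text{on }\M^-\cap\{\ft\ge T-b\}.
\end{align}
The last assertion follows from \eqref{key}, since $\Psi\in\Cyl_s$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bochner}]
(a) Apply It\^o's formula to \eqref{ev}.

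(b) If $S=0$ on $\M^-$, the inequality follows from (a). Conversely, take $F=f(\gamma_b)+\phi(\gamma_0)$ and put $v=\nabla\phi(x)$. For $0<\tau<b$ the inequality says that
\begin{align*}
|\nabla^2u|^2(X_\tau)+\ip{S_\tau Z_\tau,Z_\tau+v}\ge0.
\end{align*}
Letting $v$ range over a countable dense set gives $S_\tau Z_\tau=0$. As in Lemma \ref{crit}, this implies $S=0$ on $\M^-$.

(c) Applied to $F=f(\gamma_b)$, identity \eqref{comm} is the hypothesis of Lemma \ref{crit}, so it implies (R). Conversely, assume (R). By \eqref{dZ}, each $Z$ is a bounded local martingale, hence a martingale, and so \eqref{lip} holds.

Now let $F$ be as in \eqref{cyl}. The initial data in \eqref{rec} have uniformly bounded first derivatives. Hence $\nabla^{(j)}f_\ell$ is bounded for $j\le\ell$, because $H$ does not increase the supremum norm. By \eqref{lip}, $\nabla^{(\ell+1)}f_\ell$ is bounded when its last argument is in $\M^-$. Thus $\np\sigma F_\tau$ is a bounded local martingale on $[\sigma,T]$. This proves \eqref{comm}, and it shows that
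\begin{align}\label{H1}
\E|\np\sigma F|^2=\E|\np\sigma F_\sigma|^2+2\int_\sigma^T\E|\np\tau\np\sigma F_\tau|^2\,d\tau.
\end{align}
The last assertion follows from \eqref{H1} and the boundedness of $\np\sigma F_\tau$.
\end{proof}

\section{Applications of the Bochner Formula}\label{secapp}

\subsection{Proof of the Gradient and Hessian Estimates}

With Theorem \ref{bochner}(c) in hand, this direction follows the martingale arguments of \cite{CHL97,HN18b,Ken19}.

\begin{proof}[Proof that {\rm(R)} implies {\rm(A1)--(A5)}]
Identity \eqref{comm} and Jensen's inequality give (A1) with $C=p=1$, and (A3). Together with \eqref{var} they give (A2) with $C=2$. Integrating \eqref{H1} in $\sigma$ gives equality in (A4).

For (A5), put $G=F^2$. By Proposition \ref{evol} and It\^o's formula, the drifts of the bounded processes $G_\tau\log G_\tau$ and $G_\tau^{-1}|\np\sigma G_\tau|^2$ are, respectively,
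\begin{align*}
G_\tau^{-1}|\np\tau G_\tau|^2\qquad\text{and}\qquad2G_\tau|\np\tau\np\sigma\log G_\tau|^2\quad(\tau\ge\sigma).
\end{align*}
Both drifts are nonnegative, so localization and monotone convergence give
\begin{align*}
\Ent(G)&=\int_0^T\E\big[G_\sigma^{-1}|\np\sigma G_\sigma|^2\big]\,d\sigma\\
&=\int_0^T\Big(\E\big[G^{-1}|\np\sigma G|^2\big]-2\int_\sigma^T\E\big[G_\tau|\np\tau\np\sigma\log G_\tau|^2\big]\,d\tau\Big)\,d\sigma.
\end{align*}
Since $G^{-1}|\np\sigma G|^2=4|\np\sigma F|^2$, this is equality in (A5).
\end{proof}

\subsection{Proof for Complete and Singular Flows}

\begin{proof}[Proof of Theorem \ref{complete}]
In case (ii), Choi--Haslhofer \cite{CH21} proved that Brownian motion from a regular point almost surely stays in the regular part, and that \eqref{naber} holds at every regular point. For one-point functions this gives $|\nabla Hf|\le\sup|\nabla f|$, and (R) follows.

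In case (i), Kuwada--Philipowski \cite{KP11} proved that Brownian motion does not explode for any smooth family of complete metrics with $\dot g\ge-2\Rc$. For the gradient bound we use the usual Bernstein argument.

Let $r(y,t)=d_{g_t}(x,y)$ and $\Box=\partial_t-\Delta$. The sublevel sets of $r$ in $M\times[0,T]$ are compact. Indeed, for $t$ near $t_1$ we have $g_t\ge\frac14g_{t_1}$ on the compact ball $\bar B_{g_{t_1}}(x,2L)$, and hence $B_{g_t}(x,L)\subset B_{g_{t_1}}(x,2L)$. In particular, $\Rc\le(n-1)\Lambda g$ on $\{r\le1\}$ for some $\Lambda\ge 0$. By \cite[Lemma 8.3(a)]{Per02}, $\Box r\ge-(n-1)(\frac23\Lambda+1)$ on $\{r>1\}$ in the barrier sense.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $L\ge2$ put $\eta=\chi(r-L)$. Then $|\nabla\eta|^2\le c$ and $\Box\eta\le c$ in the barrier sense, with $c$ independent of $L$. For $u=Hf$ we have $\Box|\nabla u|^2=-2|\nabla^2u|^2$ and $\Box u^2=-2|\nabla u|^2$. Hence $w=\eta^2|\nabla u|^2+(4c+1)u^2$ satisfies
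\begin{align*}
\Box w\le\big(2\eta\Box\eta+6|\nabla\eta|^2-8c-2\big)|\nabla u|^2\le-2|\nabla u|^2.
\end{align*}
At a maximum point of $w$ on $\{r\le L+1,\ t\ge t_0\}$ we therefore have $t=t_0$, or $\eta=0$, or $\nabla u=0$. In each case $w\le\sup|\nabla f|^2+(4c+1)\sup f^2$. Letting $L\to\infty$ proves (R).

It remains to treat $W^{1,2}$. For $F,G\in\Cyl$ and deterministic $k\in L^2([0,T];\R^n)$, Proposition \ref{evol} and \eqref{comm}, applied to $FG$, give
\begin{align*}
\E\Big[FG\int_0^T\ip{k_\sigma,dW_\sigma}\Big]=2\,\E\int_0^T\ip{G\np\sigma F+F\np\sigma G,k_\sigma}\,d\sigma.
\end{align*}
If $F^i\to0$ in $L^2$ and the gradients of $F^i$ converge, their limit is thus orthogonal to every $Gk$, and so it vanishes. This proves closability.

By completeness there are $\chi_i\in C_c^\infty(M_{T-\tau})$ with $0\le\chi_i\le1$, $\chi_i\to1$ and $\sup|\nabla\chi_i|\to0$. For $F\in\Cyl$, the approximations $\chi_i(X_\tau)F_\tau\in\Cyl$ show that $F_\tau\in W^{1,2}$, with gradient \eqref{gradFt}. By (A3) and (A4), the linear maps $F\mapsto F_\tau$ and $F\mapsto(\np\tau\np\sigma F_\tau)_{\sigma\le\tau}$ extend continuously to $W^{1,2}$. The linear identities \eqref{comm} and \eqref{ev} pass to the limit for almost every $\sigma$, and It\^o's formula gives \eqref{boch}. Finally, \eqref{comm} gives $\En(F_\tau,G)=\En(F,G_\tau)$ on $W^{1,2}$. Hence $\E[\,\cdot\,|\Sigma_\tau]$ commutes with the generator of $\En$.
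\end{proof}

\subsection{Proof of the Stability Estimate}

Fix $\phi_1,\dots,\phi_n\in C_c^\infty(\M)$ with $\phi_a(x)=0$ and $\nabla\phi_a(x)=e_a$. Adding a function of $\gamma_0$ to $F$ shifts $\np0F$ by a constant vector. This device goes back to Naber \cite{Nab13}; see also \cite{WW18,CT18}. We use it with random coefficients, which lets us cancel all of $\np0F$.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $F\in\Cyl$ and $G=(G_1,\dots,G_n)$ with $G_a\in\Cyl_T$. The function $F'=F-\sum_a\phi_a(\gamma_0)G_a$ equals $F$ almost surely, while
\begin{align*}
\np0F'=\np0F-G,\qquad\nabla_x\E[F']=\nabla_x\E[F]-\E[G].
\end{align*}
Apply \eqref{defect} to $F'$ and let $G\to\np0F$ in $L^p$. The term containing $C$ disappears, and we obtain
\begin{align}\label{lin}
\big|\E[\np0F]-\nabla_x\E[F]\big|\le\kappa\sqrt{\Var(F)}.
\end{align}

Fix a unit vector $v$. By \eqref{lin} and the representation theorems of Riesz and It\^o, there is a predictable process $k$ with $2\,\E\int_0^T|k_\tau|^2d\tau\le\kappa^2$ and
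\begin{align}\label{riesz}
\ip{v,\E[\np0F]-\nabla_x\E[F]}=\E\Big[F\int_0^T\ip{k_\tau,dW_\tau}\Big]\qquad(F\in\Cyl).
\end{align}
We claim that $2k_\tau=S_\tau v$. With $Z$ as in \eqref{test}, put $I_\tau=2\int_0^\tau\ip{k_r,Z_r}\,dr$, which is integrable by \eqref{var}. Inserting an increment in \eqref{riesz} and using \eqref{key} gives
\begin{align*}
\E\big[\Psi\ip{v,Z_b-Z_s}\big]=\E\big[\Psi(I_b-I_s)\big]\qquad(\Psi\in\Cyl_s).
\end{align*}
Thus $\ip{v,Z_\tau}-I_\tau$ is a martingale on $(0,b]$. By \eqref{dZ}, almost surely
\begin{align}\label{orth}
\ip{S_\tau v-2k_\tau,Z_\tau}=0\qquad\text{for almost every }\tau<b.
\end{align}

Choose countably many $q\in C_c^\infty(\M)$ whose spatial gradients span at every point. We use \eqref{orth} for rational $b$ and $f=q|_{M_{T-b}}$. For $\tau<b$, It\^o's formula gives $|Hf-q|\le c_q(b-\tau)$ on $\{T-b\le\ft\le T-\tau\}$, and $|(\partial_t-\Delta)(Hf-q)|\le c_q$. At a fixed $y\in M_{T-\tau}$, the interior gradient estimate at scale $\sqrt{b-\tau}$ then gives $\nabla Hf(y)\to\nabla q(y)$ as $b\downarrow\tau$. So for each $\tau<T$ these countably many vectors $Z_\tau$ span $\R^n$, and the claim follows.

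The claim gives $\frac12\E\int_0^T|S_\tau v|^2d\tau\le\kappa^2$, so $\kappa_*\le\kappa$. Summing over an orthonormal basis gives \eqref{L2}. By \eqref{riesz} and Cauchy--Schwarz, \eqref{lin} holds with $\kappa_*$ in place of $\kappa$. This implies \eqref{defect} with $(1,1,\kappa_*)$.

If $\M$ is compact, all coefficients in \eqref{ev} are bounded. Taking expectations with $\sigma=0$ gives the following version of Driver's integration by parts formula \cite{Dri92}:
\begin{align*}
\ip{v,\E[\np0F]-\nabla_x\E[F]}=\E\int_0^T\ip{S_\tau v,\np\tau F_\tau}\,d\tau.
\end{align*}
By \eqref{var}, the right side is at most $\kappa_*\sqrt{\Var(F)}$. So \eqref{defect} holds with $\kappa=\kappa_*$ whenever $C,p\ge1$.
\end{proof}

\subsection{Proof of Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) The metric is $dr^2+r^2d\vartheta^2$ with $r>0$ and $\vartheta\in\R/4\pi\mathbb{Z}$. The radial part of Brownian motion is a two-dimensional Bessel process, so there is no explosion. Let $w$ be the bounded solution of $\partial_tw=\partial_r^2w$ on $(0,\infty)$ with $w(0,t)=0$ and nonzero initial data $0\le w_0\in C_c^\infty((0,\infty))$. Then $u=r^{-1/2}w\cos(\vartheta/2)$ is a bounded solution of the heat equation on the cone. By non-explosion it is the minimal heat flow of its initial data. For $t>0$ we have $\partial_rw(0,t)>0$, so $|\nabla u|$ grows like $r^{-1/2}$ as $r\to0$.

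(b) On a compact manifold every $F\in\Cyl$ has the form \eqref{cyl}. Since $\Rc\ge0$, we have $|\nabla H\varphi|\le H|\nabla\varphi|$ for all smooth $\varphi$. Induction on \eqref{rec} then gives
\begin{align*}
|\nabla_x\E[F]|\le\E\sum_j|\nabla^{(j)}f|\le\max\sum_j|\nabla^{(j)}f|(y_1,\dots,y_k),
\end{align*}
where $y_1=x$ is held fixed if $\tau_1=0$. The holonomy group $SO(n)$ is transitive on unit vectors. So there is a piecewise smooth path through a maximizing configuration along which all the vectors $P_{\tau_j}\nabla^{(j)}f$ are nonnegative multiples of one unit vector. By the support property, the maximum equals $\|\np0F\|_{L^\infty}$.

(c) Here $S=K\,\mathrm{Id}$. Put
\begin{align*}
h_\tau=\np\tau F_\tau,\qquad m_\sigma=\int_\sigma^Th_\tau\,d\tau,\qquad N_\sigma=\int_\sigma^T\np\tau\np\sigma F_\tau\,dW_\tau.
\end{align*}
By \eqref{ev}, $\np\sigma F=h_\sigma+Km_\sigma+N_\sigma$. We have $\E\ip{h_\sigma,N_\sigma}=0$ and $2\int_0^T\ip{h_\sigma,m_\sigma}\,d\sigma=|m_0|^2$. Therefore
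\begin{align}\label{torus}
\En(F)=\tfrac12\Var(F)+K\,\E|m_0|^2+\int_0^T\E|Km_\sigma+N_\sigma|^2\,d\sigma.
\end{align}
In particular, $\Var(F)\le2\En(F)$.

In flat coordinates, parallel transport is a deterministic scaling. So for $\tau$ not an evaluation time of $F$, the components of $h_\tau$ lie in $\Cyl$, and their $\sigma$-parallel gradients are the columns of $\np\tau\np\sigma F_\tau$. Applying the Poincar\'e inequality just proved to these components gives
\begin{align*}
\E|m_\sigma-\E m_\sigma|^2\le T\int_0^T\E|h_\tau-\E h_\tau|^2\,d\tau\le2T\Q(F).
\end{align*}
Also $\E N_\sigma=0$ and $\int_0^T\E|N_\sigma|^2d\sigma=2\Q(F)$. By Cauchy--Schwarz, the integral in \eqref{torus} is at least $(2-4KT)\Q(F)$. This proves the Hessian estimate.

Finally, $\np\sigma F_\tau=\E[\np\sigma F-Km_\tau|\Sigma_\tau]$ for $\sigma\le\tau$, and $\E|m_\tau|^2\le\frac T2\Var(F)\le T\En(F)$. The triangle inequality gives $\En(F_\tau)^{1/2}\le(1+KT)\En(F)^{1/2}$.
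\end{proof}

\subsection{Converse Implications}

We now finish the proof of Theorem \ref{main}, starting with the first order conditions.

\begin{proof}[Proof that each of {\rm(A1)--(A3)} implies {\rm(R)}]
Let $R$ be an increment, as in \eqref{test}.

\medskip\noindent
(A1) $\Rightarrow$ (R). By \eqref{lin} with $\kappa=0$, we have $\E[\np0R]=\nabla_x\E[R]=0$. Now apply Lemma \ref{crit}.

\medskip\noindent
(A2) $\Rightarrow$ (R). Let $G=(G_1,\dots,G_n)$ with $G_a\in\Cyl_T$, and let $\eps_0>0$ be the first evaluation time in $R$ and $G$. For $\tau<\eps_0$ we have $(G_a)_\tau=w_a(X_\tau)$ with $w_a$ smooth. For $0<\eps<\eps_0$ put
\begin{align*}
F^\eps=R-\sum_a\phi_a(X_\eps)G_a.
\end{align*}
Then $F^\eps_\eps=-\zeta(X_\eps)$, where $\zeta=\sum_a\phi_aw_a$ has compact support and $\nabla\zeta(x)=\E[G]$. By It\^o's formula, $\Var(F_\eps^\eps)=2\eps|\E[G]|^2+o(\eps)$. For $\sigma\le\eps$, the gradient $\np\sigma F^\eps$ does not depend on $\sigma$, and it converges boundedly to $\np0R-G$ as $\eps\to0$. So (A2) with $\tau=\eps$ gives in the limit
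\begin{align*}
2|\E[G]|^2\le C\,\E|\np0R-G|^2.
\end{align*}
Letting $G\to\np0R$ in $L^2$ gives $\E[\np0R]=0$, and Lemma \ref{crit} applies.

\medskip\noindent
(A3) $\Rightarrow$ (R). Let $G=\psi(X_s)$ with $\psi\in C_c^\infty(M_{T-s})$. For every $\lambda\in\R$ we have $(G+\lambda R)_s=G$, and hence $\En(G)\le\En(G+\lambda R)$. The term linear in $\lambda$ must vanish. By \eqref{key}, this says that
\begin{align*}
s\,\E\big[\Psi\ip{P_s\nabla\psi(X_s),\E[Z_b|\Sigma_s]-Z_s}\big]=0.
\end{align*}
As $\Psi$ and $\psi$ are arbitrary, $\E[Z_b|\Sigma_s]=Z_s$, and Lemma \ref{crit} applies.
\end{proof}

For the Hessian estimates we use a test function supported on a short time interval far from $x$. It is approximately a linear term plus $\lambda$ times a quadratic term in the displacement. The deficit in (A4) is quadratic in the test function, but its leading order turns out to be affine in $\lambda$. A nonnegative affine function has slope zero, and this gives the equation.

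\begin{proof}[Proof that {\rm(A5)} $\Rightarrow$ {\rm(A4)} $\Rightarrow$ {\rm(R)}]
Apply (A5) to $F=1+\delta G$ with $G\in\Cyl$ and $\delta\to0$. We have $\Ent(F^2)=2\delta^2\Var(G)+o(\delta^2)$, and pointwise $\delta^{-1}\np\tau\np\sigma\log(F^2)_\tau\to2\np\tau\np\sigma G_\tau$. Fatou's lemma gives (A4) for $G$. From now on assume (A4).

\medskip\noindent\emph{Step 1: the test function.}
Fix $b\in(0,T]$, $\lambda\in\R$ and $q,\phi,\psi\in C_c^\infty(\M)$, with $\psi=1$ near the support of $\phi$. Let $u_1$ and $u_2$ be the heat flows of $q|_{M_{T-b}}$ and $q^2|_{M_{T-b}}$. Put $\psi_1=\psi-2\lambda\phi q$ and $\psi_2=\lambda\phi$. For $0<\eps<b$ let $s=b-\eps$ and
\begin{align*}
F=\sum_{i=1}^2\psi_i(X_s)\big(u_i(X_b)-u_i(X_s)\big).
\end{align*}
This is a sum of two increments, so $F_\tau=0$ for $\tau\le s$. For $\tau\in[s,b]$ define
\begin{align*}
h_\tau&=\sum_i\psi_i(X_s)P_\tau\nabla u_i(X_\tau),\\
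A_\tau&=h_\tau-h_s+\sum_i\big(u_i(X_\tau)-u_i(X_s)\big)P_s\nabla\psi_i(X_s),\\
\tilde B^a_\tau&=\sum_i\psi_i(X_s)P_\tau\nabla_a\nabla u_i(X_\tau),\\
B^a_\tau&=\tilde B_\tau^a+\sum_i\nabla_au_i(X_\tau)P_s\nabla\psi_i(X_s).
\end{align*}
The pair $(\np\sigma F_\tau,\np\tau\np\sigma F_\tau)$ equals $(A_\tau,B_\tau)$ for $\sigma\le s$, and $(h_\tau,\tilde B_\tau)$ for $s<\sigma\le\tau$. By Proposition \ref{evol},
\begin{align}\label{system}
dF_\tau=\ip{h,dW},\qquad dA=B^adW^a+S_\tau h\,d\tau,\qquad dh=\tilde B^adW^a+S_\tau h\,d\tau.
\end{align}
Below, $c$ denotes constants that do not depend on $\eps$.

\medskip\noindent\emph{Step 2: localization.}
Let $K$ be the union of the supports of $\psi_1$ and $\psi_2$, and let $\Omega\supset K$ be open and relatively compact. On $\{X_s\in K\}$, let $\rho$ be the minimum of $b$ and the first exit time from $\Omega$ after $s$. On $\{X_s\notin K\}$ all the processes above vanish, and we put $\rho=b$. Choose $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $K$. The Burkholder--Davis--Gundy inequality gives
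\begin{align}\label{exit}
\mathbb{P}[\rho<b]\le\E|\eta(X_\rho)-\eta(X_s)|^6\le c\eps^3.
\end{align}

Put $V_\tau=sA_\tau+(\tau-s)h_\tau$ and $J_\tau=\ip{V_\tau,S_\tau h_\tau}$, and let
\begin{align*}
\Theta_\tau=2s|A_\tau|^2+2(\tau-s)|h_\tau|^2-F_\tau^2.
\end{align*}
Then $\Theta_s=0$. All coefficients in \eqref{system} are bounded by $c$ up to time $\rho$, so
\begin{align*}
\E[\Theta_\rho]=4\,\E\int_s^\rho\big(s|B|^2+(\tau-s)|\tilde B|^2+J\big)\,d\tau\le4\Q(F)+4\,\E\int_s^\rho J\,d\tau.
\end{align*}
On the other hand, (A4) says that $4\Q(F)\le2\En(F)-\Var(F)=\E[\Theta_b]$. We have $|\Theta_b|\le c$, because $u_1$ and $u_2$ have compact support on $M_{T-b}$. Together with \eqref{exit} this gives
\begin{align}\label{Jlower}
4\,\E\int_s^\rho J_\tau\,d\tau\ge\E[\Theta_\rho-\Theta_b]\ge-c\eps^3.
\end{align}

\medskip\noindent\emph{Step 3: the leading term.}
We have $J_s=0$. Let $\mu$ be the drift of $S_\tau h_\tau$. By \eqref{ito} and \eqref{system}, the drift of $J$ is
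\begin{align*}
\beta_\tau=\ip{h+\tau Sh,Sh}+2\sum_a\ip{sB^a+(\tau-s)\tilde B^a,(\nabla_aS)h+S\tilde B^a}+\ip{V,\mu},
\end{align*}
where $S$ and $\nabla S$ are read in the frame $U_\tau$. This is a continuous function of the pair $(U_s,U_\tau)$, and the function does not depend on $\eps$. It is bounded by $c$ for $\tau\le\rho$.

As $\eps\to0$, path continuity gives the following limits, almost surely and uniformly in $\tau\in[s,b]$. The right sides are read in the frame $U_b$.
\begin{align*}
V&\to0,&B^a&\to\psi\nabla_a\nabla q+(\nabla_aq)\nabla\psi,\\
h&\to\psi\nabla q,&\tilde B^a&\to\psi\nabla_a\nabla q+2\lambda\phi(\nabla_aq)\nabla q.
\end{align*}
Only the last limit involves $\lambda$. Since $\psi=1$ near the support of $\phi$, it follows that
\begin{align*}
\beta_\tau\to\bar\beta:=\beta^0+4b\lambda\,\big(\phi\ip{\nabla_{\nabla q}\nabla q,S\nabla q}\big)(X_b),
\end{align*}
where $\beta^0$ is bounded and independent of $\lambda$. By \eqref{exit} and bounded convergence,
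\begin{align*}
\E\int_s^\rho J_\tau\,d\tau=\int_s^b\E\Big[\int_s^{\tau\wedge\rho}\beta_r\,dr\Big]d\tau-\E\big[(b-\rho)J_\rho\big]=\frac{\eps^2}2\E[\bar\beta]+o(\eps^2).
\end{align*}
So \eqref{Jlower} gives $\E[\bar\beta]\ge0$ for every $\lambda\in\R$, and the coefficient of $\lambda$ vanishes. Since $\phi$ is arbitrary, the support property gives
\begin{align*}
\ip{\nabla_{\nabla q}\nabla q,S\nabla q}=0\qquad\text{on }\M^-\cap M_{T-b}.
\end{align*}
At a given point we can prescribe $\nabla q=v\ne0$ and $\nabla_v\nabla q=Sv$. Hence $Sv=0$. As $b$ is arbitrary, $S=0$ on $\M^-$.

\medskip\noindent\emph{Step 4: the gradient bound.}
Let $s,b,f,u,Z$ be as in \eqref{test}. Applying (A4) to $f(\gamma_b)$ gives
\begin{align*}
\E\int_0^b\tau|\nabla^2u|^2(X_\tau)\,d\tau<\infty.
\end{align*}
Since $S=0$ on $\M^-$ and $s>0$, equation \eqref{dZ} shows that $Z_b-Z_s$ is a stochastic integral over $[s,b]$ with square integrable integrand. Hence $\E[Z_b|\Sigma_s]=Z_s$, and Lemma \ref{crit} gives (R).
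\end{proof}

\begin{remark}
The proofs of Theorems \ref{bochner} and \ref{main} use only that the connection is metric and satisfies \eqref{ito} and Lemma \ref{commutator}. They use neither the symmetry of $S$ nor that of the Hessian. Kopfer--Streets \cite{KS22} establish these properties for their twisted connection, with $S$ the defect in the generalized Ricci flow equation. Both theorems therefore hold for generalized Ricci flow, with their parallel gradient.
\end{remark}

\begin{thebibliography}{HN18b}

\bibitem[ACT08]{ACT08} M. Arnaudon, K. A. Coulibaly and A. Thalmaier, Brownian motion with respect to a metric depending on time: definition, existence and applications to Ricci flow, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 773--778.

\bibitem[Bam20]{Bam20} R. Bamler, Structure theory of non-collapsed limits of Ricci flows, arXiv:2009.03243.

\bibitem[CHL97]{CHL97} M. Capitaine, E. P. Hsu and M. Ledoux, Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces, \emph{Electron. Comm. Probab.} 2 (1997), 71--81.

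\bibitem[CT18]{CT18} L.-J. Cheng and A. Thalmaier, Characterization of pinched Ricci curvature by functional inequalities, arXiv:1611.02160.

\bibitem[CH21]{CH21} B. Choi and R. Haslhofer, Ricci limit flows and weak solutions, arXiv:2108.02944.

\bibitem[Dri92]{Dri92} B. Driver, A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold, \emph{J. Funct. Anal.} 110 (1992), 272--376.

\bibitem[Ham93]{Ham93} R. Hamilton, The Harnack estimate for the Ricci flow, \emph{J. Differential Geom.} 37 (1993), 225--243.

\bibitem[HN18a]{HN18a} R. Haslhofer and A. Naber, Characterizations of the Ricci flow, \emph{J. Eur. Math. Soc.} 20 (2018), 1269--1302.

\bibitem[HN18b]{HN18b} R. Haslhofer and A. Naber, Ricci curvature and Bochner formulas for martingales, arXiv:1608.04371.

\bibitem[Ken19]{Ken19} C. Kennedy, A Bochner formula on path space for the Ricci flow, arXiv:1909.04193.

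\bibitem[KL17]{KL17} B. Kleiner and J. Lott, Singular Ricci flows I, \emph{Acta Math.} 219 (2017), 65--134.

\bibitem[Koi26]{Koi26} R. Koirala, Sharp Gaussian isoperimetry along a Ricci flow, arXiv:2605.21193.

\bibitem[KS22]{KS22} E. Kopfer and J. Streets, Bochner formulas, functional inequalities and generalized Ricci flow, arXiv:2207.05633.

\bibitem[KP11]{KP11} K. Kuwada and R. Philipowski, Non-explosion of diffusion processes on manifolds with time-dependent metric, arXiv:0910.1730.

\bibitem[Nab13]{Nab13} A. Naber, Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces, arXiv:1306.6512.

\bibitem[Per02]{Per02} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem[SV72]{SV72} D. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} III (1972), 333--359.

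\bibitem[WW18]{WW18} F.-Y. Wang and B. Wu, Pointwise characterizations of curvature and second fundamental form on Riemannian manifolds, arXiv:1605.02447.

\end{thebibliography}

\end{document}
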